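\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{assume}[theo]{Assumption}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theo:main}{Theorem~\ref{main}}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{exams}[theo]{Examples}

\newcommand\Mod{\operatorname{\bf Mod}}
\newcommand\Str{\operatorname{\bf Str}}
\newcommand\Pres{\operatorname{\bf Pres}}
\newcommand\Cat{\operatorname{\bf Cat}}
\newcommand\Ban{\operatorname{\bf Ban}}
\newcommand\Pos{\operatorname{\bf Pos}}
\newcommand\colim{\operatorname{colim}}
\newcommand\dist{\operatorname{dist}}
\newcommand\eps{\varepsilon}
\newcommand\ca{\mathcal {A}}
\newcommand\cc{\mathcal {C}}
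\newcommand\cd{\mathcal {D}}
\newcommand\ce{\mathcal {E}}
\newcommand\ck{\mathcal {K}}
\newcommand\cm{\mathcal {M}}
\newcommand\cp{\mathcal {P}}
\newcommand\cv{\mathcal {V}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\TT}{{\mathbb T}}


\begin{document}
\title[Enriched regular theories for arbitrary languages]
{Enriched regular theories and injectivity for arbitrary languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosick\'y and Tendas proved that the classes of models of enriched regular theories are the enriched injectivity classes, provided that the factorization system on the base is proper and that the language either is relational or meets certain stability and projectivity conditions. We prove the theorem for every $\lambda$-ary language and every regular cardinal $\lambda$, including $\aleph_0$, with no such conditions. We also replace properness by a weaker property. When coproduct injections in the base are regular monomorphisms, this property is necessary and sufficient for the correspondence to hold sequent by sequent. It cannot be omitted, since both implications of the theorem fail for a factorization system on posets. Finally, we show that regular sequents cannot be replaced by those of the traditional form, even over Banach spaces.
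\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Following their work on enriched universal algebra~\cite{RTe}, Rosick\'y and Tendas developed in~\cite{RT} a regular logic over a locally $\lambda$-presentable base $\cv$. Arities are objects of $\cv$, and the semantics depends on an enriched factorization system $(\ce,\cm)$. A formula $\varphi$ of arity $X$ defines, in each structure $K$ for the language $\LL$, an $\cm$-subobject
$$\varphi_K\rightarrowtail K^X.$$
A {\em regular theory} consists of sequents
$$(\forall x)(\varphi(x)\vdash(\exists y)(\psi(x,y)\wedge\varphi(x)))$$
in which $\varphi$ and $\psi$ are conjunctions of atomic formulas. On the categorical side one has the injectivity of Lack and Rosick\'y~\cite{LR}: a structure $K$ is injective with respect to a morphism $h$ when $\Str(\LL)(h,K)$ belongs to $\ce$.

The main result of~\cite{RT}, its Theorem~7.6, says that regular theories and injectivity define the same classes of structures. It is proved under \cite[Assumption~6.1]{RT}, which requires $(\ce,\cm)$ to be proper. As soon as $\LL$ has a function symbol, it also requires a proper factorization system $(\ce_0,\cm_0)$, with $\ce_0\subseteq\ce$, for which $\cv_\lambda$ has enough $\ce_0$-projectives and all input arities of $\LL$ are $\ce_0$-stable. This excludes, for instance, an operation on posets defined on comparable pairs, an operation on abelian groups defined on the $2$-torsion, and all the examples over $\Cat$ given in~\cite{RT}. Whether the assumption can be relaxed is left open at the beginning of \cite[Section~6]{RT}.

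We show that no condition on the language is needed, and no projective objects. Of the factorization system we ask only that it be {\em weakly proper} (Definition~\ref{weak}). All proper systems have this property, and so does the system used on $\Cat$ in~\cite{RT}.

\begin{theo:main}
Let $(\ce,\cm)$ be weakly proper and let $\LL$ be any $\lambda$-ary language. For a full subcategory $\ca$ of $\Str(\LL)$, these conditions are equivalent:
\begin{enumerate}
\item $\ca$ is a $(\lambda,\ce)$-injectivity class;
\item $\ca=\Mod(\TT)$ for a regular $\LL_{\lambda\lambda}$-theory $\TT$;
\item $\ca=\Mod(\TT)$ for a regular $\LL_{\lambda\lambda}$-theory $\TT$ whose atomic formulas are unnested.
\end{enumerate}
\end{theo:main}

In the same generality, the pure morphisms of~\cite{RTe1} are the elementary ones (Proposition~\ref{pure}).

As in~\cite{RT}, the proof rests on presentation formulas. A filtered colimit argument shows only that a $\lambda$-presentable structure is a {\em retract} of one that has such a formula. This is not enough, because the usual way of moving an injectivity condition along a retraction replaces $\Str(\LL)(h,K)$ by a pullback of it, and $\ce$ need not be stable under pullbacks. In~\cite{RT} presentations are built by lifting morphisms to free structures, which is where projectivity and stability enter. Here we enlarge the presentation, without changing the structure presented, until the morphism can be expressed on generators. This is a categorical form of Tietze transformations. For orthogonality classes the idea is present in the work of H\'ebert, Ad\'amek and Rosick\'y~\cite{HAR} and of J\"urjens~\cite{J}. It also answers a question of~\cite{AMSW} on algebras for finitary monads (Appendix~\ref{monads}).

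One would like to drop the remaining hypothesis as well, but this is impossible. For a suitable factorization system on $\Pos$, neither of (1) and (2) implies the other, whatever $\lambda$ is (Theorem~\ref{fail}). Moreover, each regular sequent $\sigma$ has an associated morphism $h_\sigma$, and weak properness is exactly the condition under which satisfying $\sigma$ always means being $h_\sigma$-injective (Theorem~\ref{exact}). For the necessity we assume that coproduct injections in $\cv$ are regular monomorphisms, as they are in all extensive and all pointed bases. We do not know whether weak properness is already forced by the equivalence of (1) and (2) for all languages.

The shape of the sequents cannot be relaxed either. In Section~\ref{general} we give sequents $\varphi\vdash(\exists y)\psi$, over proper factorization systems, whose models do not form a $(\lambda,\ce)$-injectivity class. One of them is over $\Ban$ with the dense maps, and it corrects a remark made in~\cite{RT}. On the other hand, the models of arbitrary sequents always form an injectivity class once relation symbols are added to the language.

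Two later papers are close to this one. In~\cite{RTpos} the correspondence of~\cite{RT} is extended, under additional hypotheses, to disjunctions and cone-injectivity. Kamsma and Tendas~\cite{KT} describe the morphisms out of any structure by means of its diagram, for $\lambda=\aleph_0$ and $(\ce,\cm)$ proper. A diagram is an infinite set of formulas with parameters, whereas we need a single formula of $\LL_{\lambda\lambda}$.

\section{Preliminaries}

Throughout, $\lambda$ is a regular cardinal and $\cv=(\cv_0,\otimes,I)$ is a symmetric monoidal closed category, locally $\lambda$-presentable as a closed category~\cite{Kel82}. We write $\cv_\lambda$ for its $\lambda$-presentable objects and $K^X$ for the internal hom. Our only standing assumption is the one under which the logic is defined, namely \cite[Assumption~3.1]{RT}.

\begin{assume}\label{standing}
The pair $(\ce,\cm)$ is an orthogonal factorization system on $\cv_0$. The class $\cm$ consists of monomorphisms and is closed in $\cv^\to$ under powers and $\lambda$-filtered colimits.
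\end{assume}

It follows that $gf\in\ce$ implies $g\in\ce$. The system is {\em proper} if $\ce$ consists of epimorphisms, and then $\cm$ contains the regular monomorphisms \cite[Proposition~2.1.4]{FK}. By the {\em image} of a morphism $S\to V$ we mean the $\cm$-subobject of $V$ given by its factorization. The image of a subobject $S$ is denoted by $\overline S$.

We recall what we need from \cite[Sections~3 and~4]{RT}. A {\em $\lambda$-ary language} $\LL$ is a set of function symbols $f:(X,Y)$ and relation symbols $R:X$, with $X,Y\in\cv_\lambda$. An $\LL$-structure is an object $K$ of $\cv$ with morphisms $f_K\colon K^X\to K^Y$ and $\cm$-subobjects $r_K\colon R_K\rightarrowtail K^X$. By \cite[Theorem~3.9]{RT}, structures form a locally $\lambda$-presentable $\cv$-category $\Str(\LL)$, and the $\cv$-functors sending $K$ to its underlying object and to $R_K$ preserve limits, powers and $\lambda$-filtered colimits. The $\lambda$-presentable structures are the same in the enriched and in the ordinary sense \cite[Proposition~7.5]{Kel82}.

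An $(X,Y)$-ary term $t$ gives morphisms $t_K\colon K^X\to K^Y$ which are $\cv$-natural in $K$. As in~\cite{RT}, we allow the extended terms of~\cite{RTe}. Among the terms are the morphisms $u\colon Y\to X$ of $\cv_\lambda$, interpreted as $K^u$, and the powers $f^W$ of function symbols, interpreted as $(f_K)^W$. Formulas and their interpretations are as follows.
\begin{enumerate}
\item An equation $s(x)=t(x)$ is interpreted as the image of the equalizer of $s_K$ and $t_K$.
\item A formula $R^W(t(x))$ is interpreted as the inverse image of $(R_K)^W$ along $t_K$.
\item A conjunction is interpreted as an intersection. The empty one is written $\top$.
\item For $\psi(x,y)$ of arity $X+Y$, the formula $(\exists y)\psi$ is interpreted as the image of $\psi_K\to K^{X+Y}\to K^X$.
\end{enumerate}
Those in (1) and (2) are {\em atomic}. All our formulas belong to $\LL_{\lambda\lambda}$: their arities are $\lambda$-presentable and their conjunctions have fewer than $\lambda$ members. A conjunction of atomic formulas of arity $X$ is regarded as having arity $X+Y$ by composing its terms with the coproduct injection. An induction shows that a morphism of structures $K\to L$ maps $\varphi_K$ into $\varphi_L$. We call an atomic formula {\em unnested} if it has one of the forms
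$$u(x)=v(x),\qquad f^W(u(x))=v(x),\qquad R^W(u(x)),$$
where $u$ and $v$ are morphisms of $\cv_\lambda$.

We omit the universal quantifier in front of sequents. A structure $K$ satisfies $\varphi\vdash\psi$ if $\varphi_K\subseteq\psi_K$, and $\Mod(\TT)$ is the full subcategory of the structures satisfying all sequents of $\TT$. The {\em regular} sequents are those displayed in the introduction.

Given $h\colon A\to B$, a structure $K$ is {\em $h$-injective} if
$$\Str(\LL)(h,K)\colon\Str(\LL)(B,K)\longrightarrow\Str(\LL)(A,K)$$
is in $\ce$. A {\em $(\lambda,\ce)$-injectivity class} consists of the structures injective with respect to a set of morphisms between $\lambda$-presentable structures. An {\em injectivity sequent} for $h$ is a regular sequent whose models are the $h$-injective structures.

\section{Presentation formulas}

In this section $\LL$ is any $\lambda$-ary language, and nothing is assumed beyond~\ref{standing}. Since equalizers need not lie in $\cm$, we first separate the solutions of an equation from their image.

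\begin{defi}
Let $\varphi$ be a conjunction of atomic formulas of arity $X$. Its {\em strict interpretation} $\varphi^\circ_K\subseteq K^X$ is defined like $\varphi_K$, except that each equation is interpreted by the equalizer itself. A {\em solution} of $\varphi$ in $K$ is a morphism $X\to K$ whose transpose $I\to K^X$ factors through $\varphi^\circ_K$.
\end{defi}

For a proper system we have $\varphi^\circ_K=\varphi_K$. In that case the next lemma is contained in \cite[Proposition~5.3 and Corollary~5.4]{RT}, and the argument is the same.

\begin{lemma}\label{represent}
For every conjunction $\varphi$ of atomic formulas there is a $\lambda$-presentable structure $\langle\varphi\rangle$ with a universal solution $X\to\langle\varphi\rangle$. Composition with this solution identifies $\Str(\LL)(\langle\varphi\rangle,K)$ with the subobject $\varphi^\circ_K$ of $K^X$.
\end{lemma}
\begin{proof}
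The functor $K\mapsto\varphi^\circ_K$ is a $\lambda$-small limit of functors $K\mapsto K^Y$ and $K\mapsto(R_K)^Y$ with $Y\in\cv_\lambda$. It therefore preserves limits, powers and $\lambda$-filtered colimits. By \cite[Theorem~1.66]{AR}, the functor of solutions $K\mapsto\cv_0(I,\varphi^\circ_K)$ is represented by a $\lambda$-presentable structure $\langle\varphi\rangle$. For $Z\in\cv$, morphisms $Z\to\Str(\LL)(\langle\varphi\rangle,K)$ correspond to solutions of $\varphi$ in $K^Z$, and so to morphisms $Z\to\varphi^\circ_K$.
\end{proof}

\begin{nota}\label{hsigma}
Let $\sigma$ be the regular sequent $\varphi\vdash(\exists y)(\psi\wedge\varphi)$. The universal solution of $\psi\wedge\varphi$ restricts to a solution of $\varphi$, which is classified by a morphism
$$h_\sigma\colon\langle\varphi\rangle\longrightarrow\langle\psi\wedge\varphi\rangle.$$
By Lemma~\ref{represent}, $\Str(\LL)(h_\sigma,K)$ is the projection $(\psi\wedge\varphi)^\circ_K\to\varphi^\circ_K$.
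\end{nota}

Our aim is to prove that every morphism between $\lambda$-presentable structures has this form. We begin with a lemma on ordinary categories, which is a variant of the arguments used for orthogonality classes in~\cite{HAR,J}.

Let $\cp$ be locally $\lambda$-presentable, and let $N\colon\ck\to\cp$ be fully faithful with left adjoint $Q$. A {\em Tietze morphism} is a morphism between $\lambda$-presentable objects of $\cp$ which is inverted by $Q$; equivalently, every $NK$ is orthogonal to it. For a $\lambda$-presentable $P$, let $\cd_P$ be the full subcategory of $P/\cp$ on the Tietze morphisms $u\colon P\to P'$. It is essentially small. We denote by $P^\infty$ the colimit of the codomains $P'$, and by $c_u\colon P'\to P^\infty$ the colimit injections.

\begin{lemma}\label{tietze}
In this situation:
\begin{enumerate}
\item $\cd_P$ is $\lambda$-filtered, each $Qc_u$ is invertible, and $P^\infty$ is orthogonal to all Tietze morphisms;
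\item if every $P^\infty$ lies in the essential image of $N$, then each morphism between $\lambda$-presentable objects of $\ck$ is isomorphic in $\ck^\to$ to $Qg$, for some morphism $g$ between $\lambda$-presentable objects of $\cp$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)$. The functor $P/\cp\to QP/\ck$ induced by $Q$ preserves colimits and sends all objects of $\cd_P$ to initial objects. Hence $\cd_P$ is closed under $\lambda$-small colimits in $P/\cp$, and so is $\lambda$-filtered. For the same reason $Q$ inverts $P\to P^\infty$, and thus every $c_u$.

Let $t\colon C\to D$ be a Tietze morphism. Any $w\colon C\to P^\infty$ factors as $c_uv$ with $v\colon C\to P'$. The pushout $t'\colon P'\to P''$ of $t$ along $v$ is a Tietze morphism, so $t'u\in\cd_P$, and $D\to P''\to P^\infty$ extends $w$ along $t$. Applying this to the Tietze morphism $D+_CD\to D$ shows that the extension is unique.

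$(2)$. Consider $k\colon QC\to QP$, with $C$ and $P$ $\lambda$-presentable. By the hypothesis, $Q$ is bijective on morphisms into $P^\infty$. So $Qc_{1_P}\circ k=Qw$ for some $w\colon C\to P^\infty$. Write $w=c_uv$ as above. Since $c_{1_P}=c_uu$ and $Qc_u$ is invertible, we get
\begin{equation}\label{fraction}
Qu\circ k=Qv.
\end{equation}
Thus $k$ is isomorphic to $Qv$.

It remains to show that every $\lambda$-presentable $A\in\ck$ is isomorphic to the reflection of a $\lambda$-presentable object. Writing $NA$ as a $\lambda$-filtered colimit of $\lambda$-presentable objects and applying $Q$, we see that $A$ is a retract of some $QP$ with $P$ $\lambda$-presentable. So $A$ is the coequalizer of the identity and an idempotent $k\colon QP\to QP$. Choose $u,v\colon P\to P'$ as in~\eqref{fraction}. Then $A$ is a coequalizer of $Qu$ and $Qv$, and hence it is the reflection of the coequalizer of $u$ and $v$.
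\end{proof}

To apply the lemma we treat each function symbol through its graph. Put $X_R=X$ for a relation symbol $R:X$, and $X_f=X+Y$ for a function symbol $f:(X,Y)$.

\begin{defi}
A {\em presentation} $P$ is an object $|P|$ of $\cv$ together with an arbitrary morphism
$$p_s\colon P_s\longrightarrow|P|^{X_s}$$
for each symbol $s$ of $\LL$. A morphism $g\colon P\to P'$ consists of maps $|g|\colon|P|\to|P'|$ and $g_s\colon P_s\to P'_s$ with $p'_sg_s=|g|^{X_s}p_s$. This defines an ordinary category $\Pres(\LL)$. We say that $P$ is {\em $\lambda$-small} if $|P|$ and all the $P_s$ are $\lambda$-presentable and fewer than $\lambda$ of the $P_s$ are non-initial.
\end{defi}

A structure $K$ gives a presentation $NK$, with $|NK|=K$ and with components the monomorphisms
$$r_K\colon R_K\to K^X\qquad\text{and}\qquad(1,f_K)\colon K^X\to K^X\times K^Y.$$

\begin{lemma}\label{pres}
The category $\Pres(\LL)$ is locally $\lambda$-presentable, and its $\lambda$-presentable objects are the $\lambda$-small presentations. The functor $N\colon\Str(\LL)_0\to\Pres(\LL)$ is fully faithful and has a left adjoint $Q$.
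\end{lemma}
\begin{proof}
Limits in $\Pres(\LL)$ are computed componentwise. So are colimits, as one sees by transposing $p_s$ to $P_s\otimes X_s\to|P|$. For $Z\in\cv_\lambda$, the functors
$$P\mapsto\cv_0(Z,|P|)\qquad\text{and}\qquad P\mapsto\cv_0(Z,P_s)$$
preserve $\lambda$-filtered colimits, and together they are conservative. They are represented by $\lambda$-small presentations $G(Z)$ and $G_s(Z)$. The first has underlying object $Z$ and initial components. The second has underlying object $Z\otimes X_s$, component $Z$ at $s$, and initial components elsewhere.

Therefore $\Pres(\LL)$ is locally $\lambda$-presentable, and its $\lambda$-presentable objects form the closure of the $G(Z)$ and $G_s(Z)$ under $\lambda$-small colimits. The $\lambda$-small presentations are closed under such colimits. Each of them belongs to that closure, being the pushout of
$$\textstyle\sum_sG_s(P_s)\longleftarrow\sum_sG(P_s\otimes X_s)\longrightarrow G(|P|).$$

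A map preserves an operation if and only if it preserves its graph, so $N$ is fully faithful. It preserves limits and $\lambda$-filtered colimits, and so it has a left adjoint by \cite[Theorem~1.66]{AR}.
\end{proof}

We do not assume that $\cm$ is defined by orthogonality with respect to morphisms of $\cv_\lambda$. For this reason the relation symbols need a separate step in the next proof.

\begin{propo}\label{saturation}
For every $\lambda$-small presentation $P$, the presentation $P^\infty$ lies in the essential image of $N$.
\end{propo}
\begin{proof}
Put $T=P^\infty$ and let $Z$ range over $\cv_\lambda$.

For a function symbol $f:(X,Y)$ and a presentation $C$, the first component of $C_f\to|C|^X\times|C|^Y$ gives a function $\cv_0(Z,C_f)\to\cv_0(Z,|C|^X)$. This is natural in $C$, so it is induced by a morphism $G(Z\otimes X)\to G_f(Z)$. It is bijective whenever $C=NK$, so that morphism is Tietze. By Lemma~\ref{tietze}(1), $T_f\to|T|^X$ is invertible. Thus $T_f$ is the graph of an operation $|T|^X\to|T|^Y$.

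For a relation symbol $R:X$, the codiagonal
$$G_R(Z)+_{G(Z\otimes X)}G_R(Z)\longrightarrow G_R(Z)$$
is a Tietze morphism, because each $r_K$ is a monomorphism. Hence $T_R\to|T|^X$ is a monomorphism too.

Let $A$ be the structure on $|T|$ with the operations just found and with $R_A$ the image of $T_R\to|T|^X$. By orthogonality of $\ce$ and $\cm$, the evident morphism $j\colon T\to NA$ is a reflection. Since $Q$ inverts $c_u$, each $jc_u\colon P'\to NA$ is a reflection as well. It remains to see that the monomorphisms $j_R\colon T_R\to R_A$ are invertible, that is, that every $z\colon Z\to R_A$ factors through $j_R$.

Since $X$ and $Z$ are $\lambda$-presentable, $r_Az=|c_u|^Xz'$ for some $u\colon P\to P'$ in $\cd_P$ and some $z'\colon Z\to|P'|^X$. Form $P''$ from $P'$ by replacing its component at $R$ with
$$(p'_R,z')\colon P'_R+Z\longrightarrow|P'|^X.$$
Every morphism $P'\to NK$ has the form $Nk\circ jc_u$ for a morphism of structures $k\colon A\to K$. The map $k^X|c_u|^Xz'=k^Xr_Az$ factors uniquely through $R_K$, so the given morphism extends uniquely to $P''$. Thus $P'\to P''$ is a Tietze morphism, and $P''$ occurs in the diagram defining $T$. The composite $Z\to P''_R\to T_R$ is the required factorization of $z$.
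\end{proof}

\begin{theo}\label{presentation}
Let $\LL$ be any $\lambda$-ary language.
\begin{enumerate}
\item Every $\lambda$-presentable $\LL$-structure is isomorphic to $\langle\varphi\rangle$ for a conjunction $\varphi$ of unnested atomic formulas of $\LL_{\lambda\lambda}$.
\item Every morphism between $\lambda$-presentable $\LL$-structures is isomorphic to $h_\sigma$ for a regular sequent $\sigma$ of $\LL_{\lambda\lambda}$ whose atomic formulas are unnested.
\end{enumerate}
\end{theo}
\begin{proof}
Let $P$ be a $\lambda$-small presentation. Transposing $p_R$ and the two components of $p_f$, we obtain morphisms
$$u_R\colon X\otimes P_R\to|P|,\qquad u_f\colon P_f\otimes X\to|P|,\qquad v_f\colon P_f\otimes Y\to|P|$$
of $\cv_\lambda$. Consider the formula of arity $|P|$
$$\pi_P(x):=\bigwedge_RR^{P_R}(u_R(x))\ \wedge\ \bigwedge_f\bigl(f^{P_f}(u_f(x))=v_f(x)\bigr),$$
where only the symbols with non-initial component are taken. A map $a\colon|P|\to K$ is a solution of $\pi_P$ precisely when each $a^{X_s}p_s$ factors through $(NK)_s$. So the solutions of $\pi_P$ in $K$ are the morphisms $P\to NK$, and $\langle\pi_P\rangle\cong QP$.

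Now let $g\colon P\to P'$ be a morphism of $\lambda$-small presentations, and let $\sigma$ be
$$\pi_P(x)\vdash(\exists y)\bigl(\pi_{P'}(y)\wedge(|g|(y)=x)\wedge\pi_P(x)\bigr).$$
The solutions of the conjunction on the right are the pairs $(b\circ|g|,b)$ with $b$ a solution of $\pi_{P'}$. Hence $h_\sigma\cong Qg$. By Lemma~\ref{tietze}(2), Lemma~\ref{pres} and Proposition~\ref{saturation}, every morphism between $\lambda$-presentable structures is isomorphic to such a $Qg$. This proves (2), and (1) follows by considering identities.
\end{proof}

\begin{rem}
For proper systems, (1) says that every $\lambda$-presentable structure has a presentation formula in the sense of \cite[Definition~5.2]{RT}. So \cite[Proposition~5.7]{RT} holds without its hypotheses on projectives and arities.
\end{rem}

\section{Weakly proper factorization systems}

It remains to compare the satisfaction of $\sigma$ with $h_\sigma$-injectivity. The two can differ only because equations are interpreted by images of equalizers, and the following conditions control this difference.

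\begin{defi}\label{weak}
The system $(\ce,\cm)$ is {\em weakly proper} (with respect to $\lambda$) if:
\begin{enumerate}
\item[(W1)] for every $\cm$-subobject $R$ of an object $V$, and every family of fewer than $\lambda$ regular subobjects $S_j$ of $V$, we have
$$\overline{R\cap\textstyle\bigcap_jS_j}=R\cap\textstyle\bigcap_j\overline{S_j};$$
\item[(W2)] if $d$ is a regular monomorphism and $df\in\ce$, then $f\in\ce$.
\end{enumerate}
\end{defi}

\begin{exams}$ $
\begin{enumerate}
\item Every proper system is weakly proper. In (W1) all the subobjects are already in $\cm$, and in (W2) the map $d$ lies in $\ce\cap\cm$, so it is invertible.
\item The system is weakly proper if $\ce$ is stable under pullbacks and closed under $\lambda$-small products; for $\lambda=\aleph_0$ the first condition implies the second. Indeed, $R\cap\bigcap_jS_j\to R\cap\bigcap_j\overline{S_j}$ is a pullback of the product of the maps $S_j\to\overline{S_j}$, and in (W2) the map $f$ is the pullback of $df$ along $d$.
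\item By (2), the non-proper system on $\Cat$ whose left class consists of the functors surjective on objects is weakly proper. Together with (1), this covers all the bases listed in \cite[Examples~2.3]{RT}.
\end{enumerate}
\end{exams}

\begin{lemma}\label{image}
Let $K$ be an $\LL$-structure and $\sigma$ a regular sequent $\varphi\vdash\theta$ of arity $X$, where $\theta=(\exists y)(\psi\wedge\varphi)$.
\begin{enumerate}
\item If {\rm(W1)} holds, then $\varphi_K$ is the image of $\varphi^\circ_K\to K^X$, and $\theta_K$ is the image of $(\psi\wedge\varphi)^\circ_K\to K^X$.
\item If $(\ce,\cm)$ is weakly proper, then the image of $\Str(\LL)(h_\sigma,K)$ is the subobject $\theta_K\cap\varphi^\circ_K$ of $\varphi^\circ_K$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)$. Let $R$ be the intersection of the interpretations of the relational conjuncts of $\varphi$, and let the $S_j$ be the equalizers given by its equations. Then $\varphi^\circ_K=R\cap\bigcap_jS_j$ and $\varphi_K=R\cap\bigcap_j\overline{S_j}$, so $\varphi^\circ_K\to\varphi_K$ is in $\ce$. The same holds for $\psi\wedge\varphi$, which gives the second claim.

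$(2)$. By (1) we have $\theta_K\subseteq\varphi_K\subseteq R$. Hence $\theta_K\cap\varphi^\circ_K=\theta_K\cap\bigcap_jS_j$ is a regular subobject of $\theta_K$. The composite
$$(\psi\wedge\varphi)^\circ_K\longrightarrow\theta_K\cap\varphi^\circ_K\longrightarrow\theta_K$$
is in $\ce$ by (1), so its first factor is in $\ce$ by (W2). Finally, $\theta_K\cap\varphi^\circ_K\to\varphi^\circ_K$ is in $\cm$, being a pullback of $\theta_K\rightarrowtail K^X$.
\end{proof}

\section{Elementary morphisms and purity}

Let $f\colon K\to L$ be a morphism of structures. It is {\em $(\lambda,\ce)$-pure}~\cite{RTe1} if, for each $h\colon A\to B$ between $\lambda$-presentable structures, the image of $\Str(\LL)(h,K)$ is the inverse image along $\Str(\LL)(A,f)$ of the image of $\Str(\LL)(h,L)$. It is {\em $\lambda$-elementary} \cite[Definition~6.3]{RT} if $\theta_K=(f^X)^{-1}(\theta_L)$ for each positive-primitive $\theta$ of arity $X$. Here a formula is {\em positive-primitive} if it has the form $(\exists y)\psi$ with $\psi$ a conjunction of atomic formulas.

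The following extends \cite[Proposition~6.6]{RT} to all languages.

\begin{propo}\label{pure}
Let $(\ce,\cm)$ be weakly proper and let $\LL$ be any $\lambda$-ary language. Then the $(\lambda,\ce)$-pure morphisms of $\Str(\LL)$ are exactly the $\lambda$-elementary ones.
\end{propo}
\begin{proof}
By Theorem~\ref{presentation}, it suffices to test purity on the morphisms $h_\sigma$. By Lemma~\ref{image}(2), $f$ is therefore pure if and only if
$$\theta_K\cap\varphi^\circ_K=(f^X)^{-1}(\theta_L)\cap\varphi^\circ_K$$
for every regular sequent $\varphi\vdash\theta$. This holds if $f$ is $\lambda$-elementary. For the converse take $\varphi=\top$.
\end{proof}

\section{Regular theories and injectivity}

We can now prove the main result.

\begin{theo}\label{main}
Let $(\ce,\cm)$ be weakly proper and let $\LL$ be any $\lambda$-ary language. For a full subcategory $\ca$ of $\Str(\LL)$, these conditions are equivalent:
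\begin{enumerate}
\item $\ca$ is a $(\lambda,\ce)$-injectivity class;
\item $\ca=\Mod(\TT)$ for a regular $\LL_{\lambda\lambda}$-theory $\TT$;
\item $\ca=\Mod(\TT)$ for a regular $\LL_{\lambda\lambda}$-theory $\TT$ whose atomic formulas are unnested.
\end{enumerate}
\end{theo}
\begin{proof}
Let $\sigma$ be a regular sequent $\varphi\vdash\theta$. By Lemma~\ref{image}(2), $K$ is $h_\sigma$-injective if and only if $\varphi^\circ_K\subseteq\theta_K$. Since $\theta_K$ is an $\cm$-subobject, Lemma~\ref{image}(1) shows that this is equivalent to $\varphi_K\subseteq\theta_K$. So $\sigma$ is an injectivity sequent for $h_\sigma$.

This gives $(2)\Rightarrow(1)$ and, together with Theorem~\ref{presentation}(2), also $(1)\Rightarrow(3)$. The implication $(3)\Rightarrow(2)$ is trivial.
\end{proof}

The correspondence used in this proof characterizes weak properness.

\begin{theo}\label{exact}
Consider the following conditions:
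\begin{enumerate}
\item $(\ce,\cm)$ is weakly proper;
\item in every $\lambda$-ary language, every regular sequent $\sigma$ is an injectivity sequent for $h_\sigma$.
\end{enumerate}
Then $(1)$ implies $(2)$, and $(2)$ implies {\rm(W1)}. If coproduct injections in $\cv_0$ are regular monomorphisms, then $(1)$ and $(2)$ are equivalent.
\end{theo}
\begin{proof}
We have just proved $(1)\Rightarrow(2)$, so assume (2).

We first realize given regular subobjects inside a structure. Let $S_j\subseteq Z$ be the equalizer of $s_j,t_j\colon Z\to Z_j$, for fewer than $\lambda$ indices $j$. Put $K=Z\times\prod_jZ_j$, with projection $r\colon K\to Z$. Let $i=(1,(s_j)_j)\colon Z\to K$, and let $i_j$ be obtained from $i$ by replacing its $j$-th component $s_j$ with $t_j$. Interpret $(I,I)$-ary function symbols $e$ and $e_j$ as $ir$ and $i_jr$. Then $ri=1$, the strict interpretation of $e(x)=e_j(x)$ is $r^{-1}(S_j)$, and that of $e(x)=x$ is $i\colon Z\to K$.

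(W1). Let $R$ be an $\cm$-subobject of $Z$ and put $S=R\cap\bigcap_jS_j$. Add $I$-ary relation symbols $U$ and $U'$, interpreted in $K$ as $r^{-1}(R)$ and $r^{-1}(\overline S)$. Let
$$\varphi(x):=U(x)\wedge\bigwedge_j(e(x)=e_j(x)),$$
and let $\sigma$ be $\varphi\vdash(\exists y)(U'(x)\wedge\varphi(x))$, with $y$ of arity $0$. Since $\varphi^\circ_K=r^{-1}(S)\subseteq U'_K$, the structure $K$ is $h_\sigma$-injective. By (2) we get $\varphi_K\subseteq r^{-1}(\overline S)$.

Now $i$ maps $S_j$ into $r^{-1}(S_j)$, and so it maps $\overline{S_j}$ into $\overline{r^{-1}(S_j)}$. Thus $i$ maps $R\cap\bigcap_j\overline{S_j}$ into $\varphi_K$. Composing with $r$ gives $R\cap\bigcap_j\overline{S_j}\subseteq\overline S$. The opposite inclusion always holds.

(W2). Suppose that coproduct injections are regular monomorphisms. Let $d\colon S\to V$ be a regular monomorphism, and let $f\colon C\to S$ satisfy $df\in\ce$. Put $Z=V+C$, with injections $\iota_V$ and $\iota_C$. Then $q=(1,df)\colon Z\to V$ is a retraction of $\iota_V$. If $d$ is the equalizer of $s$ and $t$, then $\iota_Vd$ is the joint equalizer of the pairs $(\iota_Vq,1)$ and $(sq,tq)$.

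We may thus apply the construction above to the regular subobjects $S_1=\iota_Vd$ and $S_2=\iota_C$. Add a function symbol $g$, interpreted as $i\iota_Vqr$. For $j=1,2$ put $\varphi_j(x):=(e(x)=x)\wedge(e(x)=e_j(x))$, and let $\sigma$ be
$$\varphi_1(x)\vdash(\exists y)\bigl(\varphi_2(y)\wedge(g(y)=x)\wedge\varphi_1(x)\bigr).$$
The strict interpretations of $\varphi_1$ and $\varphi_2$ are $i\iota_Vd$ and $i\iota_C$, and $g_Ki\iota_C=i\iota_Vdf$. Hence $\Str(\LL)(h_\sigma,K)$ is isomorphic to $f$.

By (W1) and Lemma~\ref{image}(1), the two sides of $\sigma$ are interpreted as the images of $i\iota_Vd$ and of $i\iota_Vdf$. Both equal the image of $i\iota_V$, because $df$, and hence $d$, is in $\ce$. So $K$ satisfies $\sigma$, and (2) gives $f\in\ce$.
\end{proof}

One might still hope that, without weak properness, some other translation between sequents and morphisms would work. The next result rules this out.

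\begin{theo}\label{fail}
Let $\cv=\Pos$ with its cartesian structure. Let $\ce$ consist of the monotone maps whose range meets every connected component, and $\cm$ of the embeddings onto unions of components. Then Assumption~\ref{standing} holds for every $\lambda$, and:
\begin{enumerate}
\item in the language with one unary function symbol, there is an $(\aleph_0,\ce)$-injectivity class which is not the class of models of any collection of sequents, of any arities;
\item in the language with two constants, there is a finitary regular sequent whose models are not the structures injective with respect to any class of morphisms.
\end{enumerate}
\end{theo}
\begin{proof}
A monotone map factors through the union of the components that it meets, and $\ce$ is clearly orthogonal to $\cm$. An embedding is in $\cm$ precisely when every element comparable with an element of its range belongs to that range. This property passes to powers and to filtered colimits.

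$(1)$. Let $A=\langle f(x)=x\rangle$ and let $h\colon A+A\to A$ be the codiagonal. Then $\Str(\LL)(h,K)$ is the diagonal of the poset of fixed points of $f_K$. So $K$ is $h$-injective if and only if this poset has at most one component.

Let $K$ be the chain $\mathbb N$ with two incomparable upper bounds $a$ and $b$ added. Let $f_K$ be the successor on $\mathbb N$ and let it fix $a$ and $b$. Then $K$ is not $h$-injective. The element $a$ gives a morphism to $K$ from the terminal structure, in which every formula holds. Hence $\varphi_K$ is nonempty for every formula $\varphi$, of any arity $X$. But $K^X$ has a least element, so it is connected and $\varphi_K=K^X$. Thus $K$ satisfies every sequent.

$(2)$. Let $c$ and $d$ be $(0,1)$-ary function symbols, and consider the regular sequent
$$\top\vdash(\exists y)(y=c\wedge y=d)$$
of arity $0$, with $y$ of arity $1$. The formula $y=c$ is interpreted as the component of $c$. So the models are the structures in which $c$ and $d$ lie in the same component. The discrete poset $L=\{c,d\}$ is not a model.

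Let $h\colon A\to B$ be any morphism for which all models are $h$-injective. We show that every $a\colon A\to L$ extends along $h$, so that $L$ is $h$-injective too. Since $a$ is constant on components, it is enough to prove that $h$ is injective on components.

Let $D$ be the discrete poset $\{0,1\}$ with $c=d=0$. It is a model and $\Str(\LL)(A,D)$ is discrete, so every morphism $A\to D$ extends along $h$. Apply this to the characteristic function of a component of $A$ containing neither $c$ nor $d$. We find that $h$ merges such a component with no other.

It remains to see that $c$ and $d$ lie in different components of $B$. Suppose that they are joined by a zigzag of length $n$, and let $F$ be a fence of length $n+1$ with endpoints $c$ and $d$. Then $F$ is a model and $\Str(\LL)(B,F)$ is empty. But $\Str(\LL)(A,F)$ contains the composite of $a$ with $L\to F$. This contradicts the $h$-injectivity of $F$.
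\end{proof}

\section{General sequents}\label{general}

In ordinary regular logic one may omit the second occurrence of $\varphi$ in a regular sequent, or allow positive-primitive formulas on both sides. Two sufficient conditions for this are given in \cite[Theorems~7.8 and~7.10]{RT}, both under \cite[Assumption~6.1]{RT}. The first of them now reads as follows.

\begin{coro}
Let $(\ce,\cm)$ be weakly proper, with $\ce$ stable under pullbacks, and let $\LL$ be any $\lambda$-ary language. Then the $(\lambda,\ce)$-injectivity classes in $\Str(\LL)$ are the classes of models of sets of sequents between positive-primitive formulas.
\end{coro}
\begin{proof}
By Theorem~\ref{main}, we only need to express a sequent $(\exists y)\alpha(x,y)\vdash(\exists z)\beta(x,z)$ by injectivity. Let $\sigma$ be the regular sequent $\alpha(x,y)\vdash(\exists z)(\beta(x,z)\wedge\alpha(x,y))$. Then $\Str(\LL)(h_\sigma,K)$ is the pullback of $\beta^\circ_K\to K^X$ along $\alpha^\circ_K\to K^X$. Images are stable under pullbacks, so this map is in $\ce$ if and only if $\alpha^\circ_K\to K^X$ factors through the image of $\beta^\circ_K\to K^X$. By Lemma~\ref{image}(1), this says that $K$ satisfies the given sequent.
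\end{proof}

\begin{rem}
Apart from properness, the proof of \cite[Theorem~7.10]{RT} uses \cite[Assumption~6.1]{RT} only through Proposition~6.6 and Theorem~7.6 of that paper. These can be replaced by Proposition~\ref{pure} and Theorem~\ref{main}. So for proper systems that theorem too holds in every $\lambda$-ary language, under its remaining hypotheses on $\ce$.
\end{rem}

It is observed in \cite[Remark~7.2]{RT} that $\varphi\vdash(\exists y)\psi$ need not be equivalent to $\varphi\vdash(\exists y)(\psi\wedge\varphi)$. We now show that it need not be equivalent to any regular theory.

\begin{exam}
Let $\cv$ be the poset of subsets of $\mathbb Z$, with $X\otimes Y=\{x+y\mid x\in X,y\in Y\}$ and $I=\{0\}$. It is locally finitely presentable as a closed category. Let $\ce$ consist of the cofinal inclusions, and $\cm$ of the inclusions $A\subseteq B$ with $A$ downward closed in $B$. This system is proper and satisfies Assumption~\ref{standing} for every $\lambda$.

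Take a single relation symbol $R$ of arity $\emptyset$. A structure is a pair $(K,R_K)$ of subsets of $\mathbb Z$ with $R_K$ downward closed, and
$$\Str(\LL)(A,K)=\{n\mid n+A\subseteq K,\ n+R_A\subseteq R_K\}.$$
The sequent $R\vdash(\exists y)\top$, with $y$ of arity $I$, says that $R_K$ lies in the downward closure of $K$. The structures $K_n=(\{n\},\mathbb Z_{\leq0})$ for $n\geq0$ are models, and $L=(\emptyset,\mathbb Z_{\leq0})$ is not.

Suppose that all the $K_n$ are injective with respect to $h\colon A\to B$. We claim that $L$ is too. This is clear if $H=\Str(\LL)(A,L)$ is empty. Otherwise the underlying object of $A$ is empty, and $\Str(\LL)(A,K_n)=H$ for all $n$. If $B$ had an element $b$, then $\Str(\LL)(B,K_n)\subseteq\{n-b\}$ would be cofinal in $H$. So $n-b$ would be the greatest element of $H$ for every $n\geq0$, which is absurd. Hence the underlying object of $B$ is empty, and $\Str(\LL)(h,L)=\Str(\LL)(h,K_0)$ is in $\ce$.

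Thus the models of the sequent are not an injectivity class with respect to any class of morphisms.
\end{exam}

A similar failure occurs over one of the bases that motivate the theory.

\begin{theo}\label{ban}
Let $\cv=\Ban$, with $\lambda=\aleph_1$ and the (dense, isometry) factorization system. Let $\LL$ have a function symbol $s:(\mathbb C,\mathbb C)$ and a relation symbol $R:\mathbb C$. Then the models of
$$R(x)\vdash(\exists y)(s(y)=x)$$
do not form a $(\lambda,\ce)$-injectivity class. Hence they are not the models of a regular $\LL_{\lambda\lambda}$-theory.
\end{theo}
\begin{proof}
A structure is a Banach space $K$ with an operator $s$ of norm at most $1$ and a closed subspace $R_K$. It is a model when $R_K$ lies in the closure of $sK$. The space $\Str(\LL)(A,K)$ consists of the bounded operators that commute with $s$ and map $R_A$ into $R_K$. Every structure is the $\aleph_1$-directed union of its separable substructures, so $\aleph_1$-presentable structures are separable.

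Let $L$ be $\mathbb C$ with $s=0$ and $R_L=\mathbb C$; this is not a model. Let $h\colon A\to B$ be a morphism, with $A$ separable, for which all models are $h$-injective. We prove that $L$ is $h$-injective. Let $A'$ and $B'$ be the quotients of $A$ and $B$ by the closures of $sA$ and $sB$. Write $a\colon A\to A'$ for the quotient map, $h'\colon A'\to B'$ for the operator induced by $h$, and $W$ for the closure of $a(R_A)$.

{\em Claim: $h'$ is bounded below on $W$.}

Suppose not. Then there are $p_i\in R_A$, for $i\geq1$, such that the vectors $w_i=ap_i$ have norm $1$ and $h'w_i\to0$. Choose a sequence $(z_n)_{n\geq1}$ in the unit ball of $W$ that has every point of this ball as a cluster point, and let $F_n$ be the span of $z_1,\dots,z_n$. If $\inf_n\limsup_i\dist(w_i,F_n)=0$, then $\{w_i\}$ is totally bounded. So, after passing to a subsequence, we may assume that $\|h'w_i\|<4^{-i}$ for all $i$ and that one of the following holds:
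\begin{enumerate}
\item[(I)] $\|w_{i+1}-w_i\|<4^{-i}$ for all $i$;
\item[(II)] there is $\eps>0$ with $\dist(w_i,F_i)\geq\eps$ for all $i$.
\end{enumerate}
Choose $d_i\in B$ with $\|hp_i-sd_i\|<4^{-i}$. In case (I), put $p_0=0$ and choose $b_i\in A$ with $\|p_i-p_{i-1}-sb_i\|\leq5\cdot4^{-i}$. In case (II), choose $b_i\in A$ with $\|p_i-sb_i\|\leq2$. Finally choose an increasing sequence of numbers $M_n\geq2$ with $M_n\geq2^n(\|b_n\|+\|d_n\|)$.

Let $K$ be the $\ell^1$-sum of $A'$ and two copies of $\ell^1$, with bases $(e_n)$ and $(q_n)$. Put $R_K=W$, let $s$ vanish on $A'$ and on the $e_n$, and put
$$sq_n=(z_n+2^{-n}e_n)/M_n.$$
By the choice of the $z_n$, the structure $K$ is a model. Moreover $a\colon A\to A'\subseteq K$ is a morphism of structures.

Define $T_i\colon K\to A'$ to be the identity on $A'$, to send $e_n$ to $-2^nz_n$ for $n\leq i$, and to vanish on the other $e_n$ and on all the $q_n$. Then $\|T_i\|\leq2^i$ and $\|T_is\|\leq1/M_i$, and $\dist(T_iv,F_i)\leq\|v\|$ for all $v\in K$. For $w\in W$ and $v\in K$ we have $w=T_i(w-sv)+T_isv$, and therefore
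\begin{align}
\|w\|&\leq2^i\|w-sv\|+\|v\|/M_i,\label{est1}\\
\dist(w,F_i)&\leq\|w-sv\|+\|v\|/M_i.\label{est2}
\end{align}

Let $\delta>0$. Since $K$ is $h$-injective, there is $g\in\Str(\LL)(B,K)$ such that $c=a-gh$ has norm at most $\delta$. Applying~\eqref{est1} to $w=ghp_i$ and $v=gd_i$ gives $\|ghp_i\|\leq2^{1-i}\|g\|$. Hence $w_i-cp_i\to0$.

In case (I), apply~\eqref{est1} to $w=c(p_i-p_{i-1})$ and $v=cb_i$. This gives $\|c(p_i-p_{i-1})\|\leq6\delta\,2^{-i}$. So $\|cp_i\|\leq6\delta$ for all $i$, and $1\leq6\delta$. In case (II), apply~\eqref{est2} to $w=cp_i$ and $v=cb_i$. This gives $\dist(cp_i,F_i)\leq3\delta$, and so $\eps\leq3\delta$. Both conclusions are false for small $\delta$, which proves the claim.

To finish, let $L_0$ be the model $\mathbb C$ with $s=0$ and $R_{L_0}=0$. Then $\Str(\LL)(A,L)$ is the dual of $A'$, and $\Str(\LL)(A,L_0)$ is the annihilator of $W$ in it. Let $\alpha$ be a functional on $A'$. By the claim and the Hahn--Banach theorem, there is a functional $\beta$ on $B'$ such that $\alpha-\beta h'$ vanishes on $W$. Since $L_0$ is $h$-injective, $\alpha-\beta h'$ is a norm limit of functionals $\beta_nh'$. Thus $\alpha=\lim_n(\beta+\beta_n)h'$, and $L$ is $h$-injective.

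The last assertion of the theorem follows from Theorem~\ref{main}.
\end{proof}

\begin{rem}
It is stated after \cite[Theorem~7.10]{RT} that that theorem applies to $\Ban$ with the dense maps. Theorem~\ref{ban} shows that its conclusion fails there for $\lambda=\aleph_1$. The proof in~\cite{RT} needs $\ce$ to be closed under products, and the dense maps of $\Ban$ are not. For instance, the product of the maps $\frac1n\colon\mathbb C\to\mathbb C$ is an operator on $\ell^\infty$ with range contained in $c_0$.
\end{rem}

These examples, like that of Theorem~\ref{fail}(2), concern the position of $\Mod(\TT)$ inside $\Str(\LL)$. If the language may be extended, the classical device of Morleyization applies with no hypothesis beyond~\ref{standing}.

\begin{propo}
Let $\TT$ be a set of sequents between arbitrary formulas of $\LL_{\lambda\lambda}$. There are an extension $\LL'$ of $\LL$ by $\lambda$-ary relation symbols and a $(\lambda,\ce)$-injectivity class $\ca$ in $\Str(\LL')$ such that taking reducts is an equivalence of $\cv$-categories $\ca\simeq\Mod(\TT)$.
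\end{propo}
\begin{proof}
Add a symbol $R_\varphi:X$ for each subformula $\varphi$, of arity $X$, occurring in $\TT$. Define a conjunction $\beta_\varphi$ of atomic formulas as follows. It is $\varphi$ if $\varphi$ is atomic, $\bigwedge_jR_{\varphi_j}(x)$ if $\varphi=\bigwedge_j\varphi_j$, and $R_\psi(x,y)$ if $\varphi=(\exists y)\psi$. Let $\ca$ consist of the structures $K$ for which the maps
$$(R_\varphi\wedge\beta_\varphi)^\circ_K\to(\beta_\varphi)^\circ_K\qquad\text{and}\qquad(\beta_\varphi\wedge R_\varphi)^\circ_K\to(R_\varphi)_K$$
are in $\ce$ for all these $\varphi$, and $(R_\psi\wedge R_\varphi)_K\to(R_\varphi)_K$ is in $\ce$ for all $\varphi\vdash\psi$ in $\TT$. By Notation~\ref{hsigma}, this is a $(\lambda,\ce)$-injectivity class.

The first and third maps are always in $\cm$, so they are required to be invertible. Hence the first two conditions say that $(R_\varphi)_K$ is the image of $(\beta_\varphi)^\circ_K\to K^X$. By induction, this means that $(R_\varphi)_K=\varphi_K$ for all $\varphi$. The third condition then says that $K$ satisfies $\TT$. So the reducts of the members of $\ca$ are exactly the models of $\TT$.

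Let $K,L\in\ca$ and $Z\in\cv$. Since $\cm$ is closed under powers, an induction on $\varphi$ gives $\varphi_{L^Z}\subseteq(\varphi_L)^Z$. Hence every morphism of $\LL$-structures $K\to L^Z$ preserves the relations $R_\varphi$. As $Z$ is arbitrary, $\Str(\LL')(K,L)\to\Str(\LL)(K,L)$ is invertible.
\end{proof}

\appendix
\section{Algebras for a monad}\label{monads}

Lemma~\ref{tietze} also removes the hypotheses of \cite[Lemma~5.6]{RT}, and it does so for arbitrary monads. For $\lambda=\aleph_0$, the statement below was proved by Ad\'amek, Milius, Sousa and Wi{\ss}mann when the category has regular factorizations and the monad preserves regular epimorphisms. They ask about the general case in the open problem that ends \cite[Section~3]{AMSW}.

\begin{theo}
Let $(T,\eta,\mu)$ be a monad preserving $\lambda$-filtered colimits on a locally $\lambda$-presentable category $\cc$, and let $F$ be the free algebra functor. A $T$-algebra is $\lambda$-presentable if and only if it is a coequalizer of a pair $FW\rightrightarrows FX$ with $W$ and $X$ $\lambda$-presentable in $\cc$.
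\end{theo}
\begin{proof}
Such coequalizers are clearly $\lambda$-presentable. For the converse, let $\cp$ be the category of spans
$$X\xleftarrow{\ q\ }W\xrightarrow{\ p\ }TX,$$
which we write as $(X,W)$. Its colimits are computed componentwise. The spans with $X$ and $W$ $\lambda$-presentable are $\lambda$-presentable and closed under $\lambda$-small colimits. They form a strong generator, since a map from a $\lambda$-presentable object into $X\times TX$ factors through $y\times Ty$ for some $y\colon Y\to X$ with $Y$ $\lambda$-presentable. So $\cp$ is locally $\lambda$-presentable, and these spans are its $\lambda$-presentable objects.

Each map $a\colon TA\to A$ gives a span $(A,TA)$ with legs $a$ and $1$. A morphism from $(X,W)$ to this span is a map $x\colon X\to A$ with $xq=a\circ Tx\circ p$. We thus obtain a fully faithful $N\colon\cc^T\to\cp$. Its left adjoint sends $(X,W)$ to the coequalizer of the pair $FW\rightrightarrows FX$ given by $p$ and $\eta_Xq$. By Lemma~\ref{tietze}, it suffices to show that a span $(X,W)$ orthogonal to all Tietze morphisms comes from a $T$-algebra. Below, $Y$, $Z$ and $Z'$ are $\lambda$-presentable.

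Given $z\colon Z\to TY$, consider the span $(Y+Z,Z)$ with legs $\iota_Z$ and $T\iota_Y\circ z$. The inclusion $(Y,0)\to(Y+Z,Z)$ is a Tietze morphism. So for every $y\colon Y\to X$ there is a unique $w\colon Z\to W$ with $pw=Ty\circ z$. Every map $Z\to TX$ has the form $Ty\circ z$, and hence $p$ is invertible. Put $a=qp^{-1}\colon TX\to X$.

The inclusion of $(Z,0)$ into the span $(Z,Z)$ with legs $1$ and $\eta_Z$ is a Tietze morphism. This gives $a\eta_X=1$.

Finally, every $t\colon Z\to TTX$ has the form $TTy\circ Tz'\circ z$, with $z\colon Z\to TZ'$, $z'\colon Z'\to TY$ and $y\colon Y\to X$. There is a span $(Y+Z'+Z,\,Z'+Z+Z)$ whose morphisms to the span of any $b\colon TB\to B$ are the triples $(u,v',v)\colon Y+Z'+Z\to B$ satisfying
$$v'=b\circ Tu\circ z',\qquad v=b\circ Tv'\circ z,\qquad v=b\circ Tu\circ\mu_Y\circ Tz'\circ z.$$
When $b$ is a $T$-algebra, the third equation follows from the first two. So the inclusion of $(Y,0)$ into this span is a Tietze morphism. Extending $y$ along it gives $a\circ Ta\circ t=a\circ\mu_X\circ t$. As $t$ is arbitrary, $(X,a)$ is a $T$-algebra.
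\end{proof}

\begin{thebibliography}{99}

\bibitem{AMSW} J. Ad\'amek, S. Milius, L. Sousa and T. Wi{\ss}mann, {\em Finitely presentable algebras for finitary monads}, Theory Appl. Categ. 34 (2019); arXiv:1909.02524.

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, {\em Locally Presentable and Accessible Categories}, Cambridge University Press, 1994.

\bibitem{FK} P. J. Freyd and G. M. Kelly, {\em Categories of continuous functors I}, J. Pure Appl. Algebra 2 (1972), 169--191.

\bibitem{HAR} M. H\'ebert, J. Ad\'amek and J. Rosick\'y, {\em More on orthogonality in locally presentable categories}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 42 (2001), 51--80.

\bibitem{J} J. J\"urjens, {\em On a problem of Gabriel and Ulmer}, J. Pure Appl. Algebra 158 (2001), 183--196.

\bibitem{KT} M. Kamsma and G. Tendas, {\em The compactness theorem for enriched logic}, arXiv:2610.23278.

\bibitem{Kel82} G. M. Kelly, {\em Structures defined by finite limits in the enriched context I}, Cah. Topol. G\'eom. Diff\'er. 23 (1982), 3--42.

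\bibitem{LR} S. Lack and J. Rosick\'y, {\em Enriched weakness}, J. Pure Appl. Algebra 216 (2012), 1807--1822.

\bibitem{RTe1} J. Rosick\'y and G. Tendas, {\em Notions of enriched purity}, arXiv:2303.11957.

\bibitem{RTe} J. Rosick\'y and G. Tendas, {\em Towards enriched universal algebra}, arXiv:2310.11972.

\bibitem{RT} J. Rosick\'y and G. Tendas, {\em Enriched concepts of regular logic}, J. Symb. Log., published online 2025; arXiv:2406.12617. Numbering refers to the version dated January 3, 2025.

\bibitem{RTpos} J. Rosick\'y and G. Tendas, {\em Enriched positive logic}, arXiv:2509.20019.

\end{thebibliography}

\end{document}
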